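\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ad}{\mathrm{address}}
\newcommand{\trg}{\ensuremath{(\triangle)}}
\newcommand{\ctrg}{\ensuremath{(\therefore)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{Star numbers, co-cones, and a classification of MB-homogeneous oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a countably infinite MB-homogeneous oriented graph is a disjoint union of tournaments if its star number is finite, and is complete multipartite if some finite set has no co-cone. From this we derive a classification of the countably infinite MB-homogeneous oriented graphs up to bimorphism-equivalence: there are thirteen sporadic classes and one explicitly parametrised family of size $2^{\aleph_0}$.
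\end{abstract}

\section{Introduction}

A relational structure is \emph{ultrahomogeneous} when each isomorphism between finite substructures is induced by an automorphism. Cameron and Ne\v set\v ril \cite{CN} began the study of what happens when other kinds of morphisms are allowed in this definition, and Lockett and Truss \cite{LT} arranged the possibilities into eighteen morphism-extension classes. A structure is \emph{HH-homogeneous} if its finite partial homomorphisms extend to endomorphisms. It is \emph{MB-homogeneous} if its finite partial injective homomorphisms extend to bijective endomorphisms, or \emph{bimorphisms}. The second notion is our subject. Coleman, Evans and Gray \cite{CEG} showed that it plays the role for permutation monoids that ultrahomogeneity plays for permutation groups.

The classification of ultrahomogeneous structures advanced from graphs \cite{LW} and tournaments \cite{La} to oriented graphs, where Cherlin \cite{Ch} found countably many special examples and one family of size $2^{\aleph_0}$, due to Henson \cite{He}. For MB-homogeneous structures, isomorphism is too fine an equivalence relation already in the case of graphs, and it was proposed in \cite{CEG} to identify two structures if each admits a bijective homomorphism onto the other. Questions 4.12 and 4.13 of that paper ask whether every countable MB-homogeneous graph is \emph{bimorphism-equivalent}, in this sense, to one of five ultrahomogeneous graphs, and whether the number of equivalence classes is at least countable.

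Aranda and Hartman \cite{AH} answered both questions affirmatively, which gives the MB version of the Lachlan--Woodrow theorem. Aranda later extended the result to graphs in which only the finite isomorphisms are required to extend to bimorphisms \cite{Ar}. Less is known when the edges are directed. Partial orders were treated by Ma\v sulovi\'c \cite{Ma}, Cameron and Lockett \cite{CL}, and Lockett and Truss \cite{LT}, the last paper covering MB-homogeneity. Coleman \cite{Co} examined the morphism-extension properties of some ultrahomogeneous directed graphs, and Pavlica, Pech and Pech \cite{PPP} classified the countable HH-homogeneous oriented graphs. To our knowledge, the MB version of Cherlin's theorem has remained open.

Two reductions on which the undirected proof rests are unavailable here. The first is that MB-homogeneous graphs are HH-homogeneous, by a theorem of Rusinov and Schweitzer \cite{RS}. In an oriented graph with an induced path $a\to x\to b$, no endomorphism identifies $a$ and $b$. Thus the generic oriented graph is MB- but not HH-homogeneous, and our problem is not contained in that of \cite{PPP}. The second reduction is complementation, which takes us out of the class of oriented graphs.

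What does survive is the central idea of \cite{AH}. If induced stars have bounded size, one locates each vertex by its \emph{address}, the set of its neighbours in a large independent set. One then finds two isomorphic triangles such that the three addresses have a common point in one triangle but not in the other, and this contradicts homogeneity. We use the idea twice, once for adjacency and once for non-adjacency. In both places, the additional work lies in making the two configurations isomorphic as oriented graphs.

Our main result is Theorem \ref{thm:main}, a complete list without repetitions of the countably infinite MB-homogeneous oriented graphs up to bimorphism-equivalence. It consists of thirteen individual structures and a family $\Theta(\cL,\cU)$ indexed by pairs of classes of finite oriented threshold graphs. The family has no undirected counterpart, and it has $2^{\aleph_0}$ members, so the countability question of \cite{CEG} has a negative answer for oriented graphs. The proof uses Lachlan's classification of tournaments, but not Cherlin's theorem.

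Section \ref{sec:star} deals with finite star number. Sections \ref{sec:without} and \ref{sec:with} treat the remaining oriented graphs according to whether or not some finite set lacks a co-cone, and Section \ref{sec:class} assembles the classification.

\section{The star number of MB-homogeneous oriented graphs}\label{sec:star}

The letters $D$ and $E$ always denote countably infinite oriented graphs. Subsets carry the induced structure, and $X+x$ and $X-x$ stand for $X\cup\{x\}$ and $X\setminus\{x\}$. Our terminology is adapted from \cite{AH}.

\begin{definition}~
\begin{enumerate}
\item An \emph{oriented graph} is a set with a binary relation $\to$ such that $x\to y$ and $y\to x$ never both hold. Pairs with $x\to y$ are \emph{arcs}, and their ends are \emph{adjacent}. We write $x\perp y$ if $x$ and $y$ are distinct and not adjacent. For sets, $X\to Y$ and $X\perp Y$ mean that the relation holds for all $x\in X$ and $y\in Y$.
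\item A set is a \emph{tournament} if all its pairs are adjacent and \emph{independent} if none is. The independent set of size $\kappa$ is $I_\kappa$. The class of finite tournaments that embed in $D$ is $\cT(D)$. We call $D$ \emph{nondegenerate} if it is neither a tournament nor independent.
\item A \emph{monomorphism} is an injective map that preserves $\to$, and a \emph{bimorphism} is a bijective one.
\item Let $L,U$ be disjoint finite sets. A \emph{cone over $(L,U)$} is a vertex $x$ with $L\to x\to U$. A \emph{cone over a set} $X$ is a vertex adjacent to all of $X$, and a \emph{co-cone} over $X$ is a vertex $x\perp X$.
\item $D$ has property \trg{} if every pair of disjoint finite sets has a cone, and property \ctrg{} if every finite set has a co-cone.
\item A \emph{$(k,l)$-star} consists of an independent set $L\cup U$ with $|L|=k$ and $|U|=l$, together with a cone over $(L,U)$, its \emph{centre}. The \emph{star number} $\sigma(D)$ is the supremum of $k+l$ over the stars in $D$.
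\item $A[B]$ is the lexicographic product, obtained by replacing each vertex of $A$ with a copy of $B$.
\end{enumerate}
\end{definition}

Let $D$ be MB-homogeneous and let $f\colon A\to D$ be a monomorphism with finite domain $A\subset D$. Taking images and preimages under a bimorphism that extends $f$, we obtain two rules for subsets of $A$.
\begin{itemize}
\item[(F)] If $(L,U)$ has a cone, then so does $(f[L],f[U])$.
\item[(B)] If $f[X]$ has a co-cone, then so does $X$.
\end{itemize}
Note that every injection defined on an independent set is a monomorphism, and that every monomorphism defined on a tournament is an embedding. Reversing all arcs preserves MB-homogeneity.

The next proposition is the usual back-and-forth argument (compare \cite{CEG}). With $D=E$ it is a criterion for MB-homogeneity.

\begin{proposition}\label{prop:baf}
Suppose that $D$ satisfies \ctrg. Suppose also that whenever $(L,U)$ has a cone in $D$ and $f\colon L\cup U\to E$ is a monomorphism, $(f[L],f[U])$ has infinitely many cones in $E$. Then every monomorphism from a finite subset of $D$ to $E$ extends to a bimorphism $D\to E$.
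\end{proposition}
\begin{proof}
Let $f\colon A\to E$ be a finite monomorphism. To add a vertex $x$ to the domain, let $L$ and $U$ be its sets of in- and out-neighbours in $A$, and send $x$ to a cone over $(f[L],f[U])$ outside $f[A]$. To add a vertex to the image, take any co-cone over $A$ as its preimage. Alternate these steps.
\end{proof}

\begin{theorem}[Lachlan \cite{La}]\label{thm:lachlan}
The countably infinite ultrahomogeneous tournaments are the rational order $\Q$, the dense local order $S(2)$, and the random tournament $T^\infty$.
\end{theorem}

Recall that $T^\infty$ embeds all finite tournaments, and that the in- and out-neighbourhoods of the vertices of $S(2)$ are transitive. In each of the three tournaments, a pair $(L,U)$ that has a cone has infinitely many.

\begin{proposition}\label{prop:basic}
Let $D$ be nondegenerate and MB-homogeneous.
\begin{enumerate}
\item[(a)] Each finite subset of $D$ is mapped onto a tournament by some bimorphism of $D$, and is the image of an independent set under another.
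\item[(b)] Each finite independent set is contained in an infinite one.
\item[(c)] If $A\subseteq B\in\cT(D)$, then every embedding of $A$ in $D$ extends to $B$.
\item[(d)] $\cT(D)$ is one of $\cT(\Q)$, $\cT(S(2))$, $\cT(T^\infty)$. In the first case $D$ is a strict partial order, and in the second $\sigma(D)$ is finite.
\end{enumerate}
\end{proposition}
\begin{proof}
Any non-adjacent pair can be sent to any arc by a bimorphism. Hence a finite set that is not a tournament has an image with more arcs, and one that is not independent has a preimage with fewer arcs. Iterating gives (a). In particular $I_{n+1}$ embeds in $D$, so every copy of $I_n$ has a co-cone by (B), and (b) follows. For (c), embed $B$ anywhere and move the copy of $A$ to the required place by a bimorphism.

By (c), two members of $\cT(D)$ can be embedded in $D$ so as to agree on a given, possibly empty, common subtournament. By (a), their union can then be mapped onto a tournament. So $\cT(D)$ is an amalgamation class with arbitrarily large members, and the first assertion of (d) follows from Fra\"iss\'e's theorem and Theorem \ref{thm:lachlan}.

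If $D$ contains a $(1,1)$-star, then it contains a directed triangle by (F). Thus $D$ is transitive if $\cT(D)=\cT(\Q)$. If $\cT(D)=\cT(S(2))$, then $D$ has no $(3,0)$- or $(0,3)$-star, since (F) would put a directed triangle in an in- or out-neighbourhood. So $\sigma(D)\le4$.
\end{proof}

The following theorem is the oriented form of the bound on the independence number in \cite{AH}. Ramsey's theorem will allow us to make both of the relevant triangles transitive.

\begin{theorem}\label{thm:star}
The nondegenerate MB-homogeneous oriented graphs $D$ with finite star number are, up to isomorphism, $I_\omega[\Q]$, $I_\omega[S(2)]$ and $I_\omega[T^\infty]$.
\end{theorem}
\begin{proof}
In these three oriented graphs every set with a cone is a tournament, so they are MB-homogeneous by Proposition \ref{prop:baf}.

Conversely, let $D$ be as in the statement, put $\sigma=\sigma(D)$, and assume that $\sigma\ge2$. Fix an infinite independent set $I$. For $v\notin I$, let $\ad(v)$ be the set of neighbours of $v$ in $I$, and for a set $C$ let $\ad(C)$ be the union of the addresses of its vertices. The address of a vertex has at most $\sigma$ elements, and we call the vertex \emph{full} if it has exactly $\sigma$. By (F), every $\sigma$-subset of $I$ is an address. Moreover,
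\begin{equation}\label{eq:meet}
\text{if $v$ is full and $z\notin I$ is adjacent to $v$, then }\ad(z)\cap\ad(v)\ne\varnothing,
\end{equation}
since otherwise $v$ is a cone over the independent set $\ad(v)+z$.

\begin{claim}\label{clm:sunflower}
Let $s\in I$, let $P\subset I-s$ be finite, and let $n\ge1$. There is a set $C$ of $n$ full vertices whose addresses contain $s$, avoid $P$, and pairwise meet only in $s$, such that $C+s$ is a transitive tournament.
\end{claim}
\begin{proof}
Choose disjoint $(\sigma-1)$-sets $W_i\subset I\setminus(P+s)$ for $i\in\omega$, and vertices $v_i$ with address $W_i+s$. Infinitely many $v_i$ are joined to $s$ in the same direction. They include no infinite independent set, since $\sigma$ is finite. By Ramsey's theorem they include an infinite transitive tournament.
\end{proof}

\begin{claim}\label{clm:unions}
For every $n\ge1$, the disjoint union of $\sigma$ transitive tournaments of size $n$ has a copy in $D$ with a cone.
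\end{claim}
\begin{proof}
For $n=1$ this is the definition of $\sigma$. Assume it for $n$. Use Claim \ref{clm:sunflower} to find sets $C_1,\dots,C_\sigma$ of size $n$, with corresponding points $s_1,\dots,s_\sigma$, such that the sets $\ad(C_i)$ are disjoint. By \eqref{eq:meet} there are no arcs between different $C_i$, and by (F) their union has a cone $z$. As $\ad(C_1)$ and $\ad(C_2)$ are disjoint, $z\notin I$.

By \eqref{eq:meet}, $\ad(z)$ meets all $\sigma$ sets $\ad(C_i)$, so it has exactly one point $t_i$ in each. By \eqref{eq:meet} again, $t_i$ is adjacent to every vertex of $C_i$. If $n\ge2$, this forces $t_i=s_i$. For every $n$, then, the sets $C_i+t_i$ are transitive tournaments of size $n+1$ with no arcs between them, and $z$ is a cone over their union.
\end{proof}

Apply Claim \ref{clm:unions} with $n=3$. Each of the triangles has two vertices that are joined to the cone in the same direction. Keep such a pair from each of two triangles, and one vertex from each of the others. By (F), there are directions $\varepsilon_1,\varepsilon_2$ with the following property. If $e_1,e_2$ are disjoint pairs of adjacent vertices and $W$ is a set of $\sigma-2$ further vertices, then some cone over $e_1\cup e_2\cup W$ is joined to both vertices of $e_i$ in direction $\varepsilon_i$, for $i=1,2$.

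By Claim \ref{clm:sunflower} there are full vertices $v_1\to v_2$ whose addresses meet in a single point $s$. Pick $a_i\in\ad(v_i)-s$ and a set $W\subset I$ of size $\sigma-2$ outside both addresses. Let $u$ be a cone as above over the pairs $\{v_1,a_1\}$, $\{v_2,a_2\}$ and $W$. If $\varepsilon_1=\varepsilon_2$, the triangle $C=\{u,v_1,v_2\}$ is transitive. If not, we take the two pairs in the order that gives $v_1\to u\to v_2$, and $C$ is again transitive. The vertex $u$ is full, with address $W\cup\{a_1,a_2\}$, so the addresses of the three vertices of $C$ have no common point.

Let $W'\subset I\setminus\ad(C)$ have size $\sigma-1$. By Claim \ref{clm:unions} and (F), $C\cup W'$ has a cone $z$, and $z\notin I$ because $W'\neq\varnothing$. The address of $z$ has at most one point outside $W'$. By \eqref{eq:meet}, that point belongs to all three addresses, a contradiction.

Hence $\sigma=1$, so the components of $D$ are tournaments. There are infinitely many by Proposition \ref{prop:basic}(b), and by part (c) each is the Fra\"iss\'e limit of $\cT(D)$.
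\end{proof}

\section{Oriented graphs without property \ctrg}\label{sec:without}

For undirected graphs, the results of this section would follow from Theorem \ref{thm:star} by complementation. Here we first show that a failure of \ctrg{} gives enough control over directions to repeat the address argument for non-adjacency.

\begin{lemma}\label{lem:cones}
Let $D$ be nondegenerate and MB-homogeneous, and suppose that $D$ embeds all finite tournaments. Then $D$ satisfies \trg{} or \ctrg.
\end{lemma}
\begin{proof}
Assume that both fail. By (F), there is $m$ such that $D$ has no $(m,m)$-star. By Proposition \ref{prop:basic}(a) and (B), there is a finite tournament $T_0$ no copy of which has a co-cone.

If $L\cup U$ is independent, the class of finite tournaments that embed in the set of cones over $(L,U)$ depends only on $(|L|,|U|)$, by MB-homogeneity. Call this pair of numbers \emph{rich} if the class contains all finite tournaments. Then $(0,0)$ is rich and $(m,m)$ is not. After reversing all arcs if necessary, we find a rich pair $(k,l)$ such that the class for $(k+1,l)$ omits some tournament $T_1$.

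Let $T$ be a finite tournament containing $T_0$ and $T_1$, and let $R=T[T]$. If $R$ is split into two parts, then one part embeds $T$: either the first part contains a whole fibre, or the second meets every fibre.

Take an independent set $J$ divided into blocks $J_i=L_i\cup U_i$ for $1\le i\le2m$, with $|L_i|=k$ and $|U_i|=l$. Let $R_i$ be a copy of $R$ consisting of cones over $(L_i,U_i)$. It is disjoint from $J$, because either $J$ is empty or each vertex of $R_i$ has a neighbour in $J$. Put
\[
A^-=J_1\cup\dots\cup J_m,\qquad A^+=J_{m+1}\cup\dots\cup J_{2m}\cup R_1\cup\dots\cup R_{2m}.
\]
Let $F$ be a bimorphism taking $A^-\cup A^+$ onto a tournament. By Proposition \ref{prop:basic}(c) there is a cone $y$ over $(F[A^-],F[A^+])$. The vertex $x=F^{-1}(y)$ lies outside $A^-\cup A^+$, and there are no arcs from $x$ to $A^-$ or from $A^+$ to $x$.

The non-neighbours of $x$ in $R_i$ do not embed $T_0$, so its out-neighbours in $R_i$ embed $T_1$. These are cones over $(L_i+x,U_i)$. By the choice of $T_1$, the set $J_i+x$ is not independent. So $x$ has a neighbour in every $J_i$, and it is the centre of an $(m,m)$-star, a contradiction.
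\end{proof}

\begin{lemma}\label{lem:signs}
Let $D$ be MB-homogeneous with \trg, and let $Z,L,U$ be disjoint finite sets. If $Z$ has a co-cone, then it has a co-cone $x\notin L\cup U$ with no arcs from $x$ to $L$ or from $U$ to $x$.
\end{lemma}
\begin{proof}
Let $y\perp Z$. Choosing images one at a time by \trg, extend the identity on $Z$ to a monomorphism $f$ on $Z\cup L\cup U$ with $f[L]\to y\to f[U]$. Let $x$ be the preimage of $y$ under a bimorphism extending $f$.
\end{proof}

\begin{lemma}\label{lem:multipartite}
Let $D$ be nondegenerate and MB-homogeneous. If $D$ satisfies \trg{} but not \ctrg, then no arc of $D$ has a co-cone.
\end{lemma}
\begin{proof}
All finite tournaments embed in $D$. By (B), whether one has a co-cone depends only on its isomorphism type, and as in Lemma \ref{lem:cones} some tournament has none. Let $r+1$ be the least size of such a tournament. Then $r\ge1$ by Proposition \ref{prop:basic}(b), and we must show that $r=1$. Assume that $r\ge2$.

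\begin{claim}\label{clm:size}
No tournament of size $r+1$ has a co-cone.
\end{claim}
\begin{proof}
Otherwise, reversing one arc at a time, we find tournaments $T^+,T^-$ of size $r+1$ that differ in a single arc, such that $T^+$ has a co-cone and $T^-$ does not. Let $t$ be an end of that arc and put $P=T^+-t=T^--t$.

Take a copy $R$ of $P$ in $D$. It has a co-cone $z$, since $|R|=r$. By \trg{} there is a copy $Z$ of $P$, disjoint from $R+z$, such that $Z+z\cong T^+$ and $Z+a\cong T^-$ for every $a\in R$. By Lemma \ref{lem:signs}, $Z+z$ has a co-cone $x\notin R$ whose arcs with $R$, where present, are directed like those of $t$ with $P$ in $T^-$. They are all present, because no $Z+a$ has a co-cone. Thus $R+x$ is a copy of $T^-$ with co-cone $z$, which is impossible.
\end{proof}

Claim \ref{clm:size} gives the analogue of \eqref{eq:meet}. For every tournament $S$ of size $r$,
\begin{equation}\label{eq:comeet}
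\text{if $v\perp S$, $z\perp v$ and $z\notin S$, then $z\perp s$ for some $s\in S$.}
\end{equation}
An \emph{$n$-tail} of a finite set $X$ is a transitive tournament $W$ of size $n$ with $X\to W$. Tails exist by \trg. Call $X$ \emph{narrow} if $X\cup W$ has a co-cone, where $W$ is an $(r-1)$-tail of $X$. By (B), this depends only on the isomorphism type of $X$. Singletons are narrow.

\begin{claim}\label{clm:helly}
Let $S_1,\dots,S_n$ be $r$-subsets of a finite tournament $K\subset D$, and let $v_i\perp S_i$ for each $i$. If $X=\{v_1,\dots,v_n\}$ is narrow, then there is $s\in S_1\cap\dots\cap S_n$ such that $X+s$ is narrow.
\end{claim}
\begin{proof}
Let $W$ be an $(r-1)$-tail of $X\cup K$ and let $z\perp X\cup W$. Then $z\notin K$, since $W\neq\varnothing$. By Claim \ref{clm:size}, $z$ has at most one non-neighbour in $K$. By \eqref{eq:comeet}, it has one in each $S_i$. This non-neighbour is the required $s$.
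\end{proof}

\begin{claim}\label{clm:square}
There are independent pairs $Y_1\to Y_2$ and an $(r-2)$-tail $W$ of $Y_1\cup Y_2$ such that $Y_1\cup Y_2\cup W$ has a co-cone.
\end{claim}
\begin{proof}
Take a tournament $P_1$ of size $r$, a vertex $p_1\perp P_1$, and a tournament $P_2$ of size $r$ with $P_1+p_1\to P_2$. Apply Lemma \ref{lem:signs} with $Z=P_2$ and $L=P_1+p_1$ to obtain $p_2\perp P_2$. By Claim \ref{clm:size}, $p_2$ is adjacent to every vertex of $L$, so $P_1+p_1\to p_2$.

Let $W$ be an $(r-2)$-tail of the set of all these vertices. The tournament $W\cup\{p_1,p_2\}$ has size $r$, so it has a co-cone $z$, and $z\notin P_1\cup P_2$ because $P_1\to p_2$ and $p_1\to P_2$. By \eqref{eq:comeet} there are $q_i\in P_i$ with $z\perp q_i$. Put $Y_i=\{p_i,q_i\}$.
\end{proof}

Choose a tournament $S_1$ of size $r$, distinct $a,b\in S_1$, and $v_1\perp S_1$. Claim \ref{clm:helly} with $n=1$ shows that independent pairs are narrow. Let $W$ be an $(r-1)$-tail of $S_1+v_1$ and put $S_2=W+a$. As $\{v_1,a\}$ is narrow, $S_2+v_1$ has a co-cone $v_2$. By Lemma \ref{lem:signs} we may assume that $v_2\ne b$ and that there is no arc from $v_2$ to $b$. Claim \ref{clm:helly}, applied to $\{v_1,v_2\}$ and $K=S_1\cup W$, shows that $\{v_1,v_2,a\}$ is narrow. Hence all independent triples are narrow.

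Now pick $w\in W$ and an $(r-2)$-tail $W'$ of $S_1\cup W\cup\{v_1,v_2\}$. The pairs $\{v_1,b\}$ and $\{v_2,w\}$ are disjoint and independent, and every arc between them goes from the first to the second. So $\{v_1,b,v_2,w\}\cup W'$ has a monomorphism onto the set in Claim \ref{clm:square}, and by (B) it has a co-cone $v_3$. Put $S_3=W'\cup\{b,w\}$.

The triple $\{v_1,v_2,v_3\}$ is independent, hence narrow. We have $v_i\perp S_i$, and all three sets $S_i$ lie in the tournament $S_1\cup W\cup W'$. But $S_1\cap S_2=\{a\}$ and $a\notin S_3$, contradicting Claim \ref{clm:helly}.
\end{proof}

Let $\mathbb M$ be the Fra\"iss\'e limit of the class of all orientations of finite complete multipartite graphs.

\begin{theorem}\label{thm:without}
The nondegenerate MB-homogeneous oriented graphs $D$ without property \ctrg{} are, up to isomorphism, $\Q[I_\omega]$ and $\mathbb M$.
\end{theorem}
\begin{proof}
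The oriented graphs in Theorem \ref{thm:star} satisfy \ctrg. So by Proposition \ref{prop:basic}(d), either $D$ is a partial order or it embeds all finite tournaments.

Suppose that $D$ is a partial order. A co-cone over the two ends of a finite chain is a co-cone over the chain. So if some arc had a co-cone, then by (B) and Proposition \ref{prop:basic}(a) every finite set would have one. Therefore being equal or non-adjacent is an equivalence relation. By transitivity its classes are linearly ordered. They are infinite by Proposition \ref{prop:basic}(b), and their order is dense without endpoints by part (c). Thus $D\cong\Q[I_\omega]$.

In the other case, $D$ satisfies \trg{} and is complete multipartite, by Lemmas \ref{lem:cones} and \ref{lem:multipartite}. Its parts are infinite. Over any finite set, \trg{} provides a vertex in a new part with prescribed arcs, and Lemma \ref{lem:signs} provides a new vertex in a given part with prescribed arcs to the other parts. This is the extension property of $\mathbb M$.

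It remains to check MB-homogeneity. Let $f$ be a monomorphism with finite domain $A$ in one of the two structures. Any vertex can be added to the domain: in $\mathbb M$ by \trg, and in $\Q[I_\omega]$ because every pair of finite sets $L\to U$ has infinitely many cones. Now let $y\notin f[A]$. We need a preimage $x\notin A$.

In $\Q[I_\omega]$, consider the lowest class that contains some $a\in A$ with $f(a)\not\to y$, and take $x$ in that class. The elements of $A$ below $x$ are mapped below $y$. Those above $x$ are mapped above $f(a)$, and hence above $y$. If there is no such $a$, take $x$ above $A$.

In $\mathbb M$, the set $\{a\in A:f(a)\perp y\}$ is independent, so some part contains it. Take $x$ in that part, joined to each $a\in A$ outside the part in the way that $y$ is joined to $f(a)$.
\end{proof}

\section{Oriented graphs with property \ctrg}\label{sec:with}

We begin with partial orders, writing $<$ for $\to$. Their structure is known from \cite{CL,LT}, and we give a direct argument that identifies the bimorphism-equivalence classes. Call an order \emph{down-directed} if every finite set has a strict lower bound, and define \emph{up-directed} dually. The generic partial order $\mathbb P$ has both properties, and it is MB-homogeneous by Proposition \ref{prop:baf}.

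\begin{example}\label{ex:tree}
Start with one point and repeat three operations cyclically: add an isolated point; add a least element; replace every point $a$ by a chain $a<a'$. Let $\mathbb Y$ be the union of the resulting finite orders, and $\mathbb Y^*$ its reverse.

The order $\mathbb Y$ satisfies \ctrg{} and is down-directed. The elements below any given element form a chain, so it is not up-directed. If $L<U$ are finite and $L$ is a possibly empty chain, then $(L,U)$ has infinitely many cones. By Proposition \ref{prop:baf}, $\mathbb Y$ is MB-homogeneous.
\end{example}

\begin{proposition}\label{prop:posets}
A nondegenerate MB-homogeneous partial order with \ctrg{} is bimorphism-equivalent to one of $I_\omega[\Q]$, $\mathbb Y$, $\mathbb Y^*$, $\mathbb P$.
\end{proposition}
\begin{proof}
We make two observations about such an order, each of which has a dual. First, if it contains a $(0,2)$-star, then by (F) every pair has a strict lower bound, so it is down-directed. Otherwise the elements above any given element form a chain.

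Second, if $a<U$ with $U$ finite, then $a<y<U$ for some $y$. When $U$ is a chain, this follows from Proposition \ref{prop:basic}(c). When it is not, the order is down-directed, so there are $a'<y'<J$ with $J$ independent and $|J|=|U|$. Now apply (F) to a map taking $a'$ to $a$ and $J$ onto $U$.

The four listed orders realise the four combinations of down- and up-directedness. So it suffices to construct a bimorphism $D\to E$ whenever $D$ and $E$ satisfy the hypotheses and have the same combination. Call a finite monomorphism $f\colon A\to E$ \emph{good} if, for all subsets $L<U$ of $A$, at least one of $f[L]$ and $f[U]$ is a chain. The empty map is good. A good map remains good when a co-cone over $A$ is sent to any new vertex, which provides the back step.

For the forth step, let $x\notin A$, and let $L$ and $U$ be the sets of elements of $A$ below and above $x$. We may assume that they are not both empty. Up to duality, one of the following cases applies.

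\emph{Case 1: $f[L]$ is a nonempty chain.} Let $f(l)$ be its maximum. Send $x$ to a vertex $y$ that lies above $f(l)$ and below all elements of $f[A]$ that are above $f(l)$. This gives a monomorphism $g$. Let $L'<U'$ be subsets of $A+x$, one of which contains $x$. If $x\in U'$, then $g[L']\subseteq f[L]$ is a chain. If $x\in L'$ and $g[U']$ is not a chain, then $(L'-x)+l<U'$, so $f[(L'-x)+l]$ is a chain. All its elements are comparable with $y$, so $g[L']$ is a chain. Thus $g$ is good.

\emph{Case 2: $L=\varnothing$ and $f[U]$ is not a chain.} Then $U$ is not a chain, so $D$ and $E$ are down-directed. Send $x$ to a strict lower bound of $f[A]$. The new image is comparable with all the others, so the extension is good.
\end{proof}

We now turn to the case that produces the uncountable family.

\begin{definition}~
\begin{enumerate}
\item $D$ is \emph{intermediate} if it is MB-homogeneous, embeds all finite tournaments, has infinite star number, and satisfies \ctrg{} but not \trg.
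\item A finite set $L\subset D$ is \emph{left-free} if $(L,U)$ has a cone for every finite $U\subset D\setminus L$. Dually, $U$ is \emph{right-free} if $(L,U)$ has a cone for every finite $L\subset D\setminus U$.
\end{enumerate}
\end{definition}

If $L$ is left-free, then each $(L,U)$ has infinitely many cones, as one sees by enlarging $U$. Every statement below about left-free sets has a dual for right-free sets.

\begin{lemma}\label{lem:free}
Let $D$ be MB-homogeneous with \ctrg. A finite set $L$ is left-free if and only if there are arbitrarily large finite independent sets $J\perp L$ such that $(L,J)$ has a cone. Subsets and monomorphic images in $D$ of left-free sets are left-free.
\end{lemma}
\begin{proof}
The condition is necessary because \ctrg{} provides independent sets $J\perp L$ of every finite size. Suppose that it holds. Let $f$ be a monomorphism defined on $L'\subseteq L$, and let $U$ be a finite set disjoint from $f[L']$. For large $J$, we can extend $f$ to a monomorphism sending a subset of $J$ onto $U$. By (F), $(f[L'],U)$ has a cone. This proves the remaining assertions.
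\end{proof}

In particular, in an intermediate oriented graph all sufficiently large independent sets are neither left- nor right-free, since \trg{} fails.

\begin{proposition}\label{prop:dichotomy}
In an intermediate oriented graph, a pair $(L,U)$ of disjoint finite sets has a cone if and only if $L$ is left-free or $U$ is right-free.
\end{proposition}
\begin{proof}
Only the forward implication needs proof.

\begin{claim}
Singletons are left-free, or singletons are right-free.
\end{claim}
\begin{proof}
Otherwise, by (F), there is $N$ such that $D$ has no $(1,N)$-star and no $(N,1)$-star. As $\sigma(D)$ is infinite, we may assume by symmetry that $D$ has $(0,n)$-stars for all $n$. Take adjacent vertices $a,b$ and an independent set $J\perp\{a,b\}$ of size $3N$. By (F) there is $c\to J\cup\{a,b\}$. Since $\{a,b,c\}$ is a tournament, Proposition \ref{prop:basic}(c) gives $x$ with $b\to x\to\{a,c\}$. Note that $x\notin J$.

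Now $J$ contains $N$ non-neighbours, $N$ out-neighbours, or $N$ in-neighbours of $x$. In the first case, these vertices and $x$ are the leaves of a $(1,N)$-star with centre $c$. In the second, they and $b$ are the leaves of a $(1,N)$-star with centre $x$. In the third, they and $a$ are the leaves of an $(N,1)$-star with centre $x$. Each case is impossible.
\end{proof}

By symmetry, assume that singletons are left-free. Let $k\ge1$ be the largest size of a left-free independent set. By (F) there is $N$ such that $D$ has no $(k+1,N)$-star.

\begin{claim}\label{clm:extend}
If $(L,U)$ has a cone and $w\perp L\cup U$, then some cone over $(L,U)$ is adjacent to $w$.
\end{claim}
\begin{proof}
Put $A=L\cup U$. Every vertex has a neighbour, so we may assume that $A\ne\varnothing$. Let $x$ be a cone over $(L,U)$. As $\{x\}$ is left-free, there is $c$ with $x\to c\to A$. In particular, $(L,U+c)$ has a cone.

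Take an independent set $J=J^-\cup J^+$ with $J\perp A$, split into parts of sizes $|J^-|=k$ and $|J^+|=N$. As $J^-$ is left-free, there is $c'$ with $J^-\to c'\to A\cup J^+$. The map that fixes $A$ and sends $c$ to $c'$ is an isomorphism, so $(L,U+c')$ has a cone $x'$. This vertex has a neighbour in $A$, so it is not in $J$. Since $c'$ is not the centre of a $(k+1,N)$-star, $x'$ is adjacent to some $j\in J$. Apply (F) to the map that fixes $A$ and sends $j$ to $w$.
\end{proof}

Suppose that $(L,U)$ has a cone, and let $J\perp L\cup U$ be independent of size $2n$. Apply Claim \ref{clm:extend} to the vertices of $J$ in turn, adding each to the appropriate side of the pair. We obtain a cone over $(L,U)$ that is adjacent to all of $J$, and so has $n$ out-neighbours or $n$ in-neighbours in $J$. One of these alternatives occurs for infinitely many $n$. By Lemma \ref{lem:free}, the first makes $L$ left-free and the second makes $U$ right-free.
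\end{proof}

Bimorphism-equivalence will detect only those free sets whose underlying graphs are threshold graphs in the sense of Chv\'atal and Hammer \cite{CH}.

\begin{definition}\label{def:admissible}~
\begin{enumerate}
\item A finite oriented graph is \emph{threshold} if its vertices can be listed so that each is adjacent either to all or to none of the earlier ones.
\item An isomorphism-closed, possibly empty class $\cL$ of threshold oriented graphs is \emph{admissible} if:
\begin{itemize}
\item[(A1)] it is closed under induced subgraphs;
\item[(A2)] it contains every threshold oriented graph onto which one of its members has a bimorphism;
\item[(A3)] it is closed under adding a vertex adjacent to all others, with the new arcs directed arbitrarily;
\item[(A4)] it omits $I_n$ for some $n$.
\end{itemize}
\item $\cL(D)$ is the class of threshold oriented graphs isomorphic to a left-free subset of $D$, and $\cU(D)$ is the corresponding class for right-free subsets.
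\end{enumerate}
\end{definition}

By (A1) and (A3), a nonempty admissible class contains all finite tournaments, including the empty one.

\begin{lemma}\label{lem:lift}
Let $D$ be intermediate, let $E$ satisfy \ctrg, and let $F\colon D\to E$ be a bimorphism. Suppose that a left-free set $L\subset D$ has a bimorphism onto a threshold oriented graph $L'$. Then $L'\in\cL(E)$.
\end{lemma}
\begin{proof}
List $L'$ as $a_1,\dots,a_n$ according to Definition \ref{def:admissible}. We choose $b_1,\dots,b_n\in D$ successively so that both $a_i\mapsto b_i$ and $a_i\mapsto F(b_i)$ are embeddings.

If $a_i$ is adjacent to no earlier vertex, let $b_i$ be the preimage of a co-cone over $\{F(b_j):j<i\}$. Otherwise $a_i$ is adjacent to all earlier vertices. The set $\{b_j:j<i,\ a_j\to a_i\}$ is a monomorphic image of a subset of $L$, so it is left-free. Hence there is a vertex $b_i$ with the required arcs to all earlier $b_j$, and $F$ preserves these arcs.

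The set $B=\{b_1,\dots,b_n\}$ is a monomorphic image of $L$, so it is left-free. If $U\subset E\setminus F[B]$ is finite, $F$ maps a cone over $(B,F^{-1}[U])$ to a cone over $(F[B],U)$. Thus $F[B]$ is a left-free copy of $L'$.
\end{proof}

\begin{lemma}\label{lem:invariants}
If $D$ is intermediate, then $\cL(D)$ and $\cU(D)$ are admissible and not both empty. Bimorphism-equivalent intermediate oriented graphs have the same pair of classes.
\end{lemma}
\begin{proof}
Proposition \ref{prop:dichotomy}, applied to $(\varnothing,\varnothing)$, shows that one of the classes is nonempty. For the rest it suffices to consider $\cL(D)$. Conditions (A1) and (A4) follow from Lemma \ref{lem:free} and the remark after it. Lemma \ref{lem:lift} gives (A2) when $F$ is the identity, and it gives the last assertion when $L'=L$.

For (A3), let $L$ be left-free and let $L_0\subseteq L$. Choose a finite set $J$, disjoint from $L$, that is not right-free, and a cone $x$ over $(L,J)$. As $L_0$ is left-free, there is $c$ with
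\[
L_0\to c\to(L\setminus L_0)\cup J\cup\{x\}.
\]
Then $x$ is a cone over $(L+c,J)$, so $L+c$ is left-free by Proposition \ref{prop:dichotomy}.
\end{proof}

\begin{construction}\label{con:theta}
Let $\cL,\cU$ be admissible and not both empty. Starting from the empty oriented graph, add vertices one at a time. If $A$ is the set built so far, the next vertex is of one of three kinds:
\begin{enumerate}
\item a co-cone over $A$;
\item a cone over $(L,A\setminus L)$, where $L\subseteq A$ belongs to $\cL$;
\item a cone over $(A\setminus U,U)$, where $U\subseteq A$ belongs to $\cU$.
\end{enumerate}
Fix a schedule in which the first kind occurs infinitely often, every set in $\cL$ that appears is used infinitely often in the second kind, and every set in $\cU$ that appears is used infinitely often in the third. The union is $\Theta(\cL,\cU)$.
\end{construction}

\begin{theorem}\label{thm:theta}
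The oriented graph $\Theta=\Theta(\cL,\cU)$ is connected and intermediate, with $\cL(\Theta)=\cL$ and $\cU(\Theta)=\cU$. Every intermediate $D$ is bimorphism-equivalent to $\Theta(\cL(D),\cU(D))$.
\end{theorem}
\begin{proof}
By construction, $\Theta$ satisfies \ctrg, its finite subsets are threshold, those in $\cL$ are left-free, and those in $\cU$ are right-free. One of the two classes contains all finite tournaments, including the empty one. It follows that $\Theta$ embeds all finite tournaments and that every finite set has a cone. So $\Theta$ is connected and has infinite star number.

We claim that
\begin{equation}\label{eq:theta}
\text{if $(L,U)$ has a cone $x$ in $\Theta$, then $L\in\cL$ or $U\in\cU$.}
\end{equation}
Every neighbour of $x$ that was added after $x$ is adjacent to all vertices added before it. So if $x$ is of the second kind, $L$ arises from a subset of a member of $\cL$ by repeated use of the operation in (A3), and $L\in\cL$. The third kind is dual. If $x$ is of the first kind, then $L$ and $U$ are both tournaments. This proves \eqref{eq:theta}.

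By \eqref{eq:theta}, (A2) and Proposition \ref{prop:baf}, $\Theta$ is MB-homogeneous. By \eqref{eq:theta} and (A4), a pair of large independent sets has no cone, so \trg{} fails. If $L$ is left-free, applying \eqref{eq:theta} with a large independent set $U$ gives $L\in\cL$. Hence $\cL(\Theta)=\cL$, and dually $\cU(\Theta)=\cU$.

Now let $D$ be intermediate and put $\Theta=\Theta(\cL(D),\cU(D))$, which exists by Lemma \ref{lem:invariants}. We verify the hypothesis of Proposition \ref{prop:baf} in both directions. If $(L,U)$ has a cone in $\Theta$, we may assume by \eqref{eq:theta} and symmetry that $L\in\cL(D)$. Every monomorphic image of $L$ in $D$ is then left-free by Lemma \ref{lem:free}. If $(L,U)$ has a cone in $D$, we may assume by Proposition \ref{prop:dichotomy} that $L$ is left-free. Every monomorphic image of $L$ in $\Theta$ is threshold, so it belongs to $\cL(D)$ by Lemma \ref{lem:lift} with $F$ the identity, and is therefore left-free in $\Theta$.
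\end{proof}

\section{MB-homogeneous oriented graphs}\label{sec:class}

Let $\mathbb D$ be the generic oriented graph, the Fra\"iss\'e limit of all finite oriented graphs. By Proposition \ref{prop:baf}, every countably infinite oriented graph with both \trg{} and \ctrg{} is MB-homogeneous and bimorphism-equivalent to $\mathbb D$. This is the oriented form of an observation from \cite{CEG} about the Rado graph.

\begin{theorem}\label{thm:main}
Each of the following oriented graphs is MB-homogeneous, and every countably infinite MB-homogeneous oriented graph is bimorphism-equivalent to exactly one of them:
\begin{enumerate}
\item $I_\omega$;
\item $T$ and $I_\omega[T]$, where $T$ is $\Q$, $S(2)$ or $T^\infty$;
\item $\Q[I_\omega]$ and $\mathbb M$;
\item the partial orders $\mathbb Y$, $\mathbb Y^*$ and $\mathbb P$;
\item the generic oriented graph $\mathbb D$;
\item $\Theta(\cL,\cU)$, where $(\cL,\cU)$ is an ordered pair of admissible classes, not both empty.
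\end{enumerate}
\end{theorem}
\begin{proof}
Clearly $I_\omega$ is MB-homogeneous. For tournaments, MB-homogeneity is the same as ultrahomogeneity, so they are covered by Theorem \ref{thm:lachlan}. The other entries have been shown to be MB-homogeneous above.

Let $D$ be nondegenerate and MB-homogeneous. By Theorems \ref{thm:star} and \ref{thm:without}, we may assume that $D$ has infinite star number and satisfies \ctrg. By Proposition \ref{prop:basic}(d), either $D$ is a partial order, and Proposition \ref{prop:posets} applies, or $D$ embeds all finite tournaments. In the latter case $D$ is equivalent to $\mathbb D$ if it satisfies \trg. If it does not, it is intermediate and Theorem \ref{thm:theta} applies.

It remains to separate the entries. A bimorphism $D\to E$ embeds every tournament of $D$ in $E$, and it transfers \ctrg{} from $E$ to $D$. From $D$ to $E$ it transfers \trg, connectedness, being a tournament, and, for orders, both kinds of directedness. So $\cT(D)$ and all these properties are invariants of bimorphism-equivalence.

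Only $I_\omega$ has no arcs. The class $\cT(D)$ separates the three tournaments from one another, and likewise the two nondegenerate entries without \ctrg. Among the nondegenerate entries with \ctrg, the four partial orders differ in directedness, and only $I_\omega[S(2)]$ has $\cT(D)=\cT(S(2))$. Of the rest, only $I_\omega[T^\infty]$ is disconnected and only $\mathbb D$ satisfies \trg. Finally, the members of the last family are pairwise inequivalent by Lemma \ref{lem:invariants} and Theorem \ref{thm:theta}.
\end{proof}

\begin{corollary}
There are $2^{\aleph_0}$ bimorphism-equivalence classes of countable MB-homogeneous oriented graphs.
\end{corollary}
\begin{proof}
Henson \cite{He} constructed finite tournaments $T_n$, $n\in\omega$, none of which embeds in another. For $S\subseteq\omega$, let $\cL_S$ consist of the threshold oriented graphs in which the non-neighbours of each vertex form a tournament that embeds no $T_n$ with $n\in S$. The operations in (A1)--(A3) create no new non-adjacent pairs, and $I_3\notin\cL_S$, so $\cL_S$ is admissible. The union of $T_n$ and an isolated vertex belongs to $\cL_S$ exactly when $n\notin S$. Hence the oriented graphs $\Theta(\cL_S,\varnothing)$ are pairwise inequivalent.
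\end{proof}

\begin{remark}
For the nine structures in items 1--3 of Theorem \ref{thm:main}, the proof determines $D$ up to isomorphism. The family in item 6 differs from the uncountable family in Cherlin's list. Henson's oriented graphs are told apart by the tournaments that they omit, whereas every $\Theta(\cL,\cU)$ embeds all finite tournaments.
\end{remark}

\end{document}
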